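# A short proof that upper cones for asymptotic computability are null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astor, Hirschfeldt and Jockusch proved that nontrivial upper cones in the generic, dense and effective dense degrees have measure zero, and deduced that the dense degrees have minimal pairs. We give a short, self-contained proof with the same levels of randomness. One voting rule and one averaged inequality handle these three notions and coarse computability at once. Minimal pairs then follow by counting quantifiers, without PA degrees or the low basis theorem.

## 1. The theorem

For $E\subseteq\omega$ and $N\ge1$, let $\rho_N(E)=|E\cap[0,N)|/N$. The *density* of $E$ is $\lim_N\rho_N(E)$, if the limit exists. Sets are identified with their characteristic functions, and $\mu$ is the fair-coin measure on $2^\omega$. A set is *weakly $k$-random relative to $Y$* if it lies in no null $\Pi^0_k(Y)$ class.

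Fix $f:\omega\to\omega$. Let $d$ be a partial function from $\omega$ to $\omega\cup\{\square\}$, where $\square$ means "don't know". Put
$$\operatorname{Err}(d)=\{n: d(n)\text{ diverges or differs from }f(n)\}.$$
Call $d$ *accurate* if $\operatorname{Err}(d)$ has density $0$. Call $d$ *sound* if $d(n)\in\{f(n),\square\}$ whenever $d(n)$ converges. The four kinds of *description* of $f$ are as follows.

| kind $r$ | requirements on $d$ | $\square$ allowed | $k_r$ |
|---|---|---|---|
| dense | accurate | no | 4 |
| generic | accurate, sound | no | 4 |
| coarse | accurate, total | no | 3 |
| effective dense | accurate, total, sound | yes | 3 |

The function $f$ is *$r$-computable (relative to $X$)* if it has an $r$-description that is partial computable (relative to $X$).

The main theorem of [AHJ] consists of the following two statements (Theorems 6.3–6.6 and Corollary 6.7 of the arXiv version).

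**Theorem A (upper cones).** *Let $r$ be any of the four kinds, and suppose that $f:\omega\to\omega$ is not $r$-computable. Then*
$$\{X: f\text{ is }r\text{-computable relative to }X\}$$
*is null and contains no set that is weakly $k_r$-random relative to $f$. Hence all nontrivial upper cones in the uniform and nonuniform $r$-degrees of sets are null.*

**Theorem B (minimal pairs).** *Suppose that $Y$ is not densely computable and $X$ is weakly $4$-random relative to $Y$. Then $X$ is not densely computable, and every $f:\omega\to\omega$ that is densely computable relative to both $X$ and $Y$ is densely computable. Hence $X$ and $Y$ form a minimal pair in the uniform and nonuniform dense degrees.*

The last sentence of each theorem is immediate from the rest. Indeed, $f$ is *$r$-reducible* to $X$ if every $r$-description of $X$ yields an $r$-description of $f$. Here "yields" means Turing reduction for the two total kinds and enumeration reduction of graphs for the other two. The uniform version requires a single reduction. Since $X$ is an $r$-description of itself, either version implies that $f$ is $r$-computable relative to $X$. In either version the least degree consists of the $r$-computable functions. So we need not mention degrees in the proofs.

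## 2. Previous proofs and what is new

The model for Theorem A is the majority-vote proof that nontrivial Turing upper cones are null, due to de Leeuw, Moore, Shannon and Shapiro [LMSS] and Sacks [S]. Hirschfeldt, Jockusch, Kuyper and Schupp [HJKS, Section 5] proved the coarse versions of both theorems for sets. The other cases, and a simpler proof of the coarse case of Theorem A, are due to [AHJ].

The proof in [AHJ] is the simplest earlier one I know. Later work in the area includes Hirschfeldt's minimal pair in the generic degrees [H], Gerdes's comparison of degrees of sets and functions [G], and Royer's dissertation [R]. I have not been able to consult the full text of [R].

The present proof simplifies each of the three parts of the proof in [AHJ].

1. **Measure versus density.** In [AHJ], Lemma 6.1 is a three-parameter inequality of Fubini type. Proposition 6.2 then amplifies it by passing to a subsequence padded with an arithmetic progression. We need neither. Integrating over the successful oracles only, we bound the error rate of the vote directly by their average error rate, in inequality (1) below.

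2. **The vote.** The four kinds are treated in [AHJ] in four proofs, with three different voting rules. We use one rule: *wait until more than half of the oracles have answered, and output the most common answer.* It preserves accuracy, totality and soundness separately, so it serves all four kinds.

3. **Minimal pairs.** In [AHJ], a partial description is completed using a set that is both PA and low over $Y$, and the randomness of $X$ is transferred to the completion. A theorem on computable subsets of c.e. sets [DJS, Theorem 3.9] and the law of large numbers for $1$-random sets are used to show that $X$ is not densely computable. We need none of these, because agreement with a *partial* function on a set of density $1$ is already a $\Pi^0_4$ condition. This also proves Theorem B for all functions $f$, whereas [AHJ] proves it for sets.

The idea of voting inside a cylinder is classical. Exchanging a finite average with an integral, and the quantifier counts for a total target, appear in [AHJ]. Using one description as the target for another comes from [HJKS]. No result of these papers is assumed below. Beyond the definitions, we use only basic properties of $\mu$ and the bounded convergence theorem.

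## 3. The vote

Write $[\sigma]$ for the cylinder of sequences extending the string $\sigma$. We use the following weak form of the Lebesgue density theorem.

> $(\ast)$ A class $\mathcal F$ of positive measure fills more than $7/8$ of some cylinder.

To see this, cover $\mathcal F$ by an open set of measure less than $\frac87\mu(\mathcal F)$, and write that set as a disjoint union of cylinders. One of them must work.

Fix $r$ and $f$. Turing functionals may output $\square$ only when $r$ allows it. For a functional $\Phi$, let
$$\mathcal F_\Phi=\{Z:\Phi^Z\text{ is an }r\text{-description of }f\}.$$
This class is Borel; its definition is written out in Section 4.

**Lemma.** *If $\mu(\mathcal F_\Phi)>0$, then $f$ is $r$-computable.*

*Proof.* Take $\sigma$ from $(\ast)$ and replace $\Phi^Z$ by $\Phi^{\sigma Z}$. We may thus assume that $\mathcal F=\mathcal F_\Phi$ has measure greater than $7/8$.

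Define a partial computable function $d$ as follows.

> On input $n$, search for the least $s$ such that $\Phi^\tau(n)$ halts within $s$ steps for more than half of the binary strings $\tau$ of length $s$. Output the most common answer among these computations, breaking ties in a fixed effective way.

The search succeeds exactly when $\mu\{Z:\Phi^Z(n)\downarrow\}>1/2$. If it succeeds, call the oracles extending these halting strings the *voters*. The voters have measure greater than $1/2$, and a voter $Z$ votes for $\Phi^Z(n)$.

*Accuracy.* If $d$ errs at $n$, then at least a quarter of all oracles err at $n$. Indeed, if $d(n)$ diverges, then at least half of all oracles diverge at $n$. If $d(n)$ converges to something other than $f(n)$, then that answer received at least as many votes as $f(n)$, so at least half of the voters err.

The complement of $\mathcal F$ has measure less than $1/8$. Hence, for every $n$,
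$$\mathbf 1_{\operatorname{Err}(d)}(n)\le 8\,\mu\{Z\in\mathcal F: n\in\operatorname{Err}(\Phi^Z)\}.$$
Averaging over $n<N$ gives
$$\rho_N(\operatorname{Err}(d))\le 8\int_{\mathcal F}\rho_N(\operatorname{Err}(\Phi^Z))\,d\mu(Z).\tag{1}$$
The integrand lies in $[0,1]$ and tends to $0$ for every $Z\in\mathcal F$. By bounded convergence, $d$ is accurate.

*Totality.* If $r$ requires totality, then all oracles in $\mathcal F$ halt on every input. So the search always succeeds.

*Soundness.* Suppose that $r$ requires soundness and $d(n)$ converges. The voters in $\mathcal F$ have measure greater than $3/8$, and each votes for $f(n)$ or $\square$. So one of these two answers receives measure greater than $3/16$. Any other answer is supported only outside $\mathcal F$, so it receives less than $1/8$ and cannot win.

Finally, $d$ outputs $\square$ only if $\Phi$ can. Thus $d$ is an $r$-description of $f$. ∎

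## 4. Proofs of the theorems

Let $g$ be an $\omega$-valued function that is partial computable relative to $Y$. The statement that $\Phi^Z$ and $g$ converge and agree on a set of density $1$ reads
$$\forall j\ \exists M\ \forall N>M\ \Big[\rho_N\{n:\Phi^Z(n)\downarrow=g(n)\downarrow\}>1-2^{-j}\Big].\tag{2}$$
When the bracketed condition holds, finitely many halting computations witness it. It is therefore $\Sigma^0_1(Y)$. So (2) defines a $\Pi^0_4(Y)$ class of oracles $Z$, *whether or not $g$ is total*.

**Proof of Theorem A.** The class in question is the countable union $\bigcup_\Phi\mathcal F_\Phi$, and each $\mathcal F_\Phi$ is null by the Lemma. It remains to check that $\mathcal F_\Phi$ is $\Pi^0_{k_r}(f)$.

Soundness of $\Phi^Z$ is $\Pi^0_1(f)$ and totality is $\Pi^0_2$. Accuracy is (2) with $g=f$, so it is $\Pi^0_4(f)$. When $r$ requires totality, we may replace the bracket in (2) by the $\Pi^0_1(f)$ condition
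$$\rho_N\{n:\Phi^Z(n)\downarrow\ne f(n)\}<2^{-j}.$$
In that case $\mathcal F_\Phi$ is $\Pi^0_3(f)$. ∎

**Proof of Theorem B.** Let $\Phi^X$ and $g$ be dense descriptions of $f$, with $g$ partial computable relative to $Y$. Since $g$ agrees with $f$ on a set of density $1$, the function $\Phi^Z$ is a dense description of $f$ if and only if (2) holds. Thus $\mathcal F_\Phi$ is a $\Pi^0_4(Y)$ class. It contains $X$, so it is not null. By the Lemma, $f$ is densely computable.

Now suppose that $X$ has a partial computable dense description $g$, and let
$$\mathcal C=\{Z: g\text{ is a dense description of }Z\}.$$
By (2) with $\Phi^Z=Z$, this is a $\Pi^0_4$ class. It contains $X$, so it is not null, and by $(\ast)$ it fills more than half of some cylinder $[\sigma]$. But flipping every bit after $\sigma$ is a measure-preserving bijection of $[\sigma]$ that sends members of $\mathcal C$ to nonmembers. This is a contradiction. ∎

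**Remark (rates of convergence).** The proof also preserves error rates. Let $\varepsilon(N)>0$, and suppose that a positive-measure class of oracles compute $r$-descriptions of $f$ with error rate $\rho_N(\operatorname{Err})=O(\varepsilon(N))$. By countable additivity, one functional and one bound $C\varepsilon(N)$, with $C\in\omega$, work on a class of positive measure. Run the proof of the Lemma with this class as $\mathcal F$. Then (1) gives an oracle-free $r$-description with error rate at most $8C\varepsilon(N)$.
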